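\documentclass[amsmath,amssymb,aps,pre,preprint]{revtex4-2}
\usepackage{mathrsfs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Sharp Universal Bounds for the Multicritical Point of Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On the Nishimori line, ordering in a $\pm J$ spin glass is equivalent to the
recovery of hidden spins from noisy records of their products.
Estimation theory therefore restricts the concentration $p_c$ of ferromagnetic
bonds at the multicritical point.
We show that on every lattice with $R$ sites per bond, the neighboring spin
correlation exceeds its mean-field value once $(2p-1)^2>R/(2-R)$.
Under the mean-field assumption of Murayama, Saito and Davis, this lowers their
rate-distortion bound on $p_c$ to the Bethe lattice value, which is optimal.
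We then drop the assumption and prove that $(2p_c-1)^2=(1+o(1))R/2$ as $R\to0$,
uniformly over all Bravais lattices of dimension at least three with an
arbitrary finite set of neighbors.
\end{abstract}

\maketitle

Few points in the phase diagram of a spin glass can be located by proof rather
than by simulation.
The multicritical point of the $\pm J$ Ising model is a natural candidate,
since on the Nishimori line gauge symmetry turns the model into a problem of
Bayesian inference~\cite{nishimori,iba}.
Rigorous results on this line include
ferromagnetic order at weak disorder on hypercubic lattices~\cite{hm,ammss,gs},
the absence of order below a percolation threshold~\cite{ab,pw},
and exact thresholds on trees and random graphs~\cite{carlson,ekps,ckpz}.
Murayama, Saito and Davis~\cite{msd} sought an upper bound on the multicritical
point that depends on the lattice only through the number of sites per bond,
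and they obtained one from Shannon's rate-distortion theorem.
Their bound needs a mean-field assumption,
applies only when the mean coordination number exceeds about $44$,
and stays well above the Bethe lattice value.

This paper shows that the Bethe lattice value is itself the universal bound.
Under the assumption of Ref.~\cite{msd} we prove this for every lattice whose
mean coordination number exceeds two.
For crystals of dimension three or more we need no assumption at all.
There we prove that the Bethe lattice value is asymptotically exact at large
coordination number, with an error that does not depend on the dimension or on
the arrangement of the bonds.

A lattice here means any simple graph.
On a lattice with $N$ sites and $M$ bonds we place spins $S_i=\pm1$ with energy
\begin{align}
\mathscr{H}=-\sum_{(i,j)}J_{ij}S_iS_j \ ,
\end{align}
and we write $R$ for the ratio $N/M$.
The couplings are independent, equal to $+1$ with probability $p>1/2$ and to
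$-1$ otherwise.
We stay on the Nishimori line $e^{2\beta_p}=p/(1-p)$ and, as in Ref.~\cite{msd},
identify the multicritical point $p_c$ with the ferromagnetic transition along it.
Thermal and disorder averages are denoted by $\langle\,\cdot\,\rangle$ and
$[\,\cdot\,]$, and we put
\begin{align*}
\theta=2p-1 \ , \qquad w=\theta^2 \ , \qquad
u=\frac1M\sum_{(i,j)}[\langle S_iS_j\rangle] \ .
\end{align*}

Our first result is a constraint on $u$.
{\it Let $0<R<1$ and $R/(2-R)<w<1$.
There is a constant $c(p,R)>0$ such that every finite lattice with $N/M\le R$ obeys}
\begin{align}
u\ge w+c(p,R) \ .
\label{eq:first}
\end{align}
The assumption of Ref.~\cite{msd} is that, for $p<p_c$ and $N\to\infty$,
neighboring spins have a joint distribution proportional to
$\exp(\beta_pJ_{ij}S_iS_j)$.
It implies $u\to w$, so (\ref{eq:first}) gives
\begin{align}
p_c\le\frac12\left(1+\sqrt{\frac{R}{2-R}}\,\right) \ .
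\label{eq:bethe}
\end{align}
The right side is the multicritical point of the Bethe lattice with coordination
number $2/R$.
Whenever this number is an integer, neither the range of (\ref{eq:first}) nor the
bound (\ref{eq:bethe}) can be improved~\cite{supplement}.
At $R=0.03$, the example of Ref.~\cite{msd}, the bound falls from $0.750$ to
$0.5617$.
Its range of validity grows from $R<0.0454$ to $R<1$.

The mean-field assumption cannot hold exactly on a crystal.
If every bond lies on a cycle of length four,
then (\ref{eq:cavity}) and (\ref{eq:cycle}) below give $u\ge w+(1-w)^2w^3$ for
every $p$.
Nor can the assumption just be deleted, because a chain with bonds of long but
finite range has small $R$ and never orders.
Our second result replaces it by translation invariance and a condition on the
dimension.
Let $d\ge3$, and let $\Omega=-\Omega$ be any set of $z$ nonzero vectors of $\Z^d$
that spans $\mathbb{R}^d$.
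Join each $x\in\Z^d$ to $x+\omega$ for all $\omega\in\Omega$, so that $R=2/z$.
This describes every Bravais lattice with a finite set of neighbors,
however anisotropic.
The spontaneous magnetization and the transition point are
\begin{align*}
m(p)=\inf_\Lambda\,[\langle S_0\rangle_\Lambda] \ , \qquad
p_c=\inf\{p : m(p)>0\} \ ,
\end{align*}
where $\Lambda$ runs over the finite sets containing the origin and the spins
outside $\Lambda$ are fixed to $+1$.
{\it There are absolute constants $z_*$ and $C$ with the following property.
If $z\ge z_*$ and $z^{-1/100}\le\epsilon\le1/2$, then}
\begin{align}
m(p)\ge2^{-13}\epsilon
\qquad\text{whenever}\qquad
w\ge\frac{1}{(1-\epsilon)(z-6)} \ .
\label{eq:second}
\end{align}
{\it Consequently, for all $d\ge3$ and all $\Omega$,}
\begin{align}
\frac{R}{2-R}\le(2p_c-1)^2\le\frac{R}{2-R}\bigl(1+CR^{1/100}\bigr) \ .
\label{eq:sandwich}
\end{align}

The upper bound in (\ref{eq:sandwich}) is the new part.
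It is the case $\epsilon=z^{-1/100}$ of (\ref{eq:second}),
with $C$ so large that the claim is trivial for $z<z_*$.
The lower bound is known.
The information-percolation inequality~\cite{ab,pw} states that,
if the spins of a set $B$ are fixed to $+1$, then
\begin{align}
[\langle S_i\rangle]\le\Prob_w(i\text{ is joined to }B) \ ,
\label{eq:perc}
\end{align}
where bonds are open independently with probability $w$.
Counting paths then gives $m(p)=0$ for $(z-1)w<1$.

Earlier methods miss the constant in $(2p_c-1)^2\sim R/2$.
The conditional bound of Ref.~\cite{msd} behaves as
$(2\ln2)R$~\cite{supplement}.
On the hypercubic lattice, the path estimator of Ref.~\cite{ammss} combined with
the oriented walks of Cox and Durrett~\cite{cd} gives $(1+o(1))R$.
Hassani {\it et al.}~\cite{hkmu} recently bounded the total conditional entropy
by that of an erasure channel, and they left the single-bit version open.
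Even a positive answer would give no better than $(1+o(1))R$ here.
For the hypercubic lattice, (\ref{eq:sandwich}) proves that
$2d\,(2p_c-1)^2\to1$.
By (\ref{eq:perc}), the bond percolation threshold lies between the same two
bounds.
Its asymptotic value $1/z$ is known for high dimensions~\cite{kesten} and for
spread-out neighborhoods~\cite{penrose}, and we obtain it uniformly in $\Omega$.

We sketch both arguments before giving the details.
For (\ref{eq:first}), a short cycle directly raises the correlation across its
bonds, so we may suppose that there are none.
We reveal a small fraction of the hidden spins, a device taken from
Ref.~\cite{montanari}, and propagate them with the linear tree estimators of
Ref.~\cite{ekps}.
A sum rule shows that this yields a correlation that stays finite however small
the fraction is.
The sum rule is a nonlinear relative of the bound of Alon, Hoory and
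Linial~\cite{ahl} on nonbacktracking walks.
Since the revealed spins carry little entropy, the correlation must be present
without them.
For (\ref{eq:second}) we use the path estimator of Ref.~\cite{ammss},
which needs two independent random paths to share few bonds.
An oriented path uses only half of the available steps and so loses a factor of two.
In the spirit of Kesten's work on percolation~\cite{kesten}, we let the path move
freely and guide it only now and then.
The main task is to do this in a way that works for every $\Omega$ at once.

We begin with the inference picture.
Let $\xi_i=\pm1$ be independent fair hidden spins.
The data consist of the products $Y_{ij}=J_{ij}\xi_i\xi_j$ and of the hidden spins
at all sites where $S_i$ is fixed.
For a product $S_A$ of spins, and any function $T$ of the data with
$\E\,\xi_AT=1$, we have~\cite{supplement}
\begin{align}
[\langle S_A\rangle]=\E\bigl\{\E(\xi_A\,|\,\text{data})^2\bigr\}
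\ge\frac{1}{\E\,T^2} \ .
\label{eq:bayes}
\end{align}
The inequality holds for any kind of data, and the middle expression can only
decrease when data are discarded.
For a bond $e=(i,j)$, let $c_e$ be the conditional mean of $\xi_i\xi_j$ given all
data except $Y_e$.
Let $\kappa$ be the bond average of $\E\,c_e^2$.
Bayes' rule gives~\cite{supplement}
\begin{align}
(1-w)^2\kappa\le u-w\le(1-w)\kappa \ .
\label{eq:cavity}
\end{align}
If $e$ lies on a cycle of length $\ell+1$, we take for $T$ the product of
$Y/\theta$ over the other bonds of the cycle and get
\begin{align}
\E\,c_e^2\ge w^\ell \ .
\label{eq:cycle}
\end{align}

To prove (\ref{eq:first}) we must bound $\kappa$ from below.
Choose $t_0<1$ such that $\tau=t_0w$ still exceeds $R/(2-R)$,
which means that $R_\tau=2\tau/(1+\tau)$ exceeds $R$.
Define $\delta\in(0,1)$, $\nu$ and $\mu$ by
\begin{align*}
R=(1-\delta)^2R_\tau \ , \qquad
\nu=\frac{(1-t_0)\delta^2}{32} \ , \qquad
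\mu=\frac{\nu}{1-\nu} \ ,
\end{align*}
and fix an integer $n\ge1$ with $(1-\tau)\mu\,\{1+(1-\tau)\mu\}^{n-1}\ge1$.
All these numbers depend only on $p$ and $R$.
If at least $\delta M$ bonds lie on cycles of length at most $2n+1$,
then (\ref{eq:cycle}) gives $\kappa\ge\delta w^{2n}$ and we are done.
Otherwise we delete those bonds and work on the remaining lattice,
whose quantities we mark by a prime.
It has no cycle of length at most $2n+1$, and
\begin{align*}
N/M'\le(1-\delta)R_\tau \ , \qquad \kappa\ge(1-\delta)\kappa' \ .
\end{align*}

On the directed bonds of this lattice consider the equations
\begin{align}
a_{i\to j}=\mu+\sum_{k\in\partial i\setminus j}f(a_{k\to i}) \ , \qquad
f(a)=\frac{\tau a}{1+(1-\tau)a} \ ,
\label{eq:message}
\end{align}
where $\partial i$ is the set of neighbors of $i$.
Since $f$ is increasing and bounded, iteration from the constant $\mu$ increases
to a solution.
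The total $a_{i\to j}+f(a_{j\to i})=\mu+\sum_{k\in\partial i}f(a_{k\to i})$
is the same for all neighbors $j$ of $i$.
Hence the shares $f(a_{j\to i})/\{a_{i\to j}+f(a_{j\to i})\}$ of the bonds at $i$
add up to less than one.
For a bond $e=(i,j)$ write $a=a_{i\to j}$ and $b=a_{j\to i}$.
By the Cauchy--Schwarz inequality, its shares at the two ends satisfy
\begin{align*}
\frac{\tau b}{a+\tau b+(1-\tau)ab}+\frac{\tau a}{b+\tau a+(1-\tau)ab}
&\ge\frac{\tau(a+b)^2}{2ab+\tau(a^2+b^2)+(1-\tau)ab(a+b)} \\
&\ge R_\tau\,\frac{a+b}{a+b+2ab} \ .
\end{align*}
The second step uses $2ab+\tau(a^2+b^2)\le(1+\tau)(a+b)^2/2$.
The last fraction equals $1-q_e$, where $q_e$ is the harmonic mean of $a/(1+a)$
and $b/(1+b)$.
Adding over all bonds gives the sum rule $N\ge R_\tau\sum_e(1-q_e)$,
so the average of $q_e$ is at least $\delta$.
A geometric mean is no smaller than a harmonic mean, and therefore
\begin{align}
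\frac1{M'}\sum_{(i,j)}
\frac{a_{i\to j}}{1+a_{i\to j}}\,\frac{a_{j\to i}}{1+a_{j\to i}}
\ge\frac1{M'}\sum_eq_e^2\ge\delta^2 \ .
\label{eq:sumrule}
\end{align}

Now suppose that, independently, each $Y_e$ is observed with probability $t$
and each hidden spin with probability $\nu$.
Define $c_e(t,\nu)$ and $\kappa'(t,\nu)$ from these data as before,
so that $\kappa'=\kappa'(1,0)$.
At $t=t_0$, the iterates of (\ref{eq:message}) are inverse variances of
estimators of $\xi_i$, and (\ref{eq:sumrule}) leads to~\cite{supplement}
\begin{align}
\kappa'(t_0,\nu)\ge\delta^2/4 \ .
\label{eq:tree}
\end{align}
It remains to remove the revealed spins.
Let $H(t,\nu)$ be the conditional entropy of $\xi$ given the data, in bits.
Let $H_2$ be the binary entropy and put $\psi(x)=1-H_2((1+x)/2)$,
whose power series shows that $x^2/2\le\psi(x)\le x^2$.
Given the other data, $Y_e$ has mean $\theta c_e$.
Observing it thus lowers the entropy by $1-\E\,\psi(\theta c_e)-H_2(p)$,
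and $-\partial H/\partial t$ is the sum of these amounts over $e$.
The difference $H(t,0)-H(t,\nu)$ is the information carried by the revealed spins,
so it lies in $[0,\nu N]$.
Integrating its derivative, and using that $\kappa'(t,\nu)$ increases with $t$,
we find
\begin{align*}
\nu N&\ge\int_{t_0}^1\sum_e
\E\bigl\{\psi(\theta c_e(t,\nu))-\psi(\theta c_e(t,0))\bigr\}\,dt \\
&\ge(1-t_0)\,wM'\Bigl\{\tfrac12\kappa'(t_0,\nu)-\kappa'\Bigr\} \ .
\end{align*}
As $N/M'\le2w$, this gives
$\kappa'\ge\delta^2/8-2\nu/(1-t_0)=\delta^2/16$.
We have proved (\ref{eq:first}) with
$c(p,R)=(1-w)^2\min\{\delta w^{2n},\,(1-\delta)\delta^2/16\}$.

We turn to (\ref{eq:second}).
From here on $z$ is large, and $C$ denotes absolute constants.
Put $z_0=z-6$ and $L=\lfloor z_0^{1/7}\rfloor$.
Since $m(p)$ increases with $p$~\cite{supplement},
we may take $1/w=(1-\epsilon)z_0$.
Let $\gamma$ be a random self-avoiding path from the origin to a site $y$ outside
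$\Lambda$, chosen independently of $\xi$ and $J$.
Following Ref.~\cite{ammss}, let $T$ be the average over $\gamma$ of
\begin{align*}
\xi_y\prod_{e\in\gamma}\frac{Y_e}{\theta}=\xi_0\prod_{e\in\gamma}\frac{J_e}{\theta} \ .
\end{align*}
Then $\E\,\xi_0T=1$, and (\ref{eq:bayes}) becomes
\begin{align}
[\langle S_0\rangle_\Lambda]\ge1\big/\E\,w^{-|\gamma\cap\gamma'|} \ ,
\label{eq:path}
\end{align}
where $|\gamma\cap\gamma'|$ counts the bonds common to two independent copies.

To construct $\gamma$ we first adapt the coordinates to $\Omega$.
Choose $e_1,\dots,e_d\in\Omega$ with the largest possible absolute determinant.
By Cramer's rule, every coordinate of every $\omega\in\Omega$ in this basis lies
in $[-1,1]$.
We call the first coordinate the height $h$, and we put $\V=\Z e_2+\Z e_3$.
The six steps $\pm e_1,\pm e_2,\pm e_3$ are called guided,
and the other $z_0$ steps are called free.
Let $U_n$ be the sum of $n$ independent uniform free steps.
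There is a number $s\ge1$ such that~\cite{supplement}
\begin{align}
\Prob\bigl(s-1\le h(U_L)<2s-1\bigr)\ge2^{-7} \ .
\label{eq:window}
\end{align}

Our walk starts at $x_0=0$ and is a sequence of blocks.
A block consists of $L$ free steps followed by one guided step.
The free steps of different blocks are independent, and within a block they are
uniform conditioned on the event in (\ref{eq:window}).
The guided steps are $e_1$, $\pm e_2$, $\pm e_3$ in cyclic order.
For their signs we use a theorem of Benjamini, Pemantle and Peres~\cite{bpp}.
For every $\alpha<1$ it provides a process $W_n$ on $\Z$ with increments $\pm1$
such that $\Prob(W_{n+k}=x\,|\,W_0,\dots,W_n)\le C_\alpha k^{-\alpha}$
for all $n$, $x$ and $k\ge1$.
The signs of $e_2$ and of $e_3$ are the increments of two copies with
$\alpha=4/5$, independent of each other and of the free steps.

Let $x_n$ be the end of block $n$, and let $\F_n$ be the history up to that point.
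The construction has two consequences.
First, every realization obeys
\begin{align}
h(x_{n+3})-h(x_n)\ge3(s-1)+1\ge s \ .
\label{eq:climb}
\end{align}
Second, given $\F_j$ and all the free steps, $x_{j+k}$ lies in a known coset of
$\V$ and takes no value with probability above $C(1+k)^{-8/5}$.
By (\ref{eq:climb}) the walk leaves $\Lambda$.
We stop it there and erase its loops to obtain $\gamma$.

Fix any realization of $\gamma$, and let $\chi$ be the indicator of its sites.
Run the independent walk that generates $\gamma'$, to which $x_n$ and $\F_n$ now
refer.
Let $b_n$ be the number of distinct bonds of $\gamma$ used in block $n$.
With $K=2^{12}/\epsilon$, define
\begin{align*}
\eta_n=w^{-b_n}K^{\chi(x_n)-\chi(x_{n-1})}
\end{align*}
if some site of block $n$, its two ends included, lies on $\gamma$,
and $\eta_n=0$ otherwise.
The factors of $K$ charge a block in advance for letting the next one start on
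$\gamma$.
They telescope, so that
\begin{align}
w^{-|\gamma\cap\gamma'|}\le K\prod_{n\ge1}(1+\eta_n) \ .
\label{eq:product}
\end{align}
The key estimate~\cite{supplement} is that there is a function $\Xi\ge0$,
depending on $\gamma$, with
\begin{align}
\begin{gathered}
\E(\eta_n\,|\,\F_{n-1})\le\tfrac14\chi(x_{n-1})+\Xi(x_{n-1}) \ , \\
\Xi(x)\le\frac{C}{\epsilon^2\sqrt L} \ , \qquad
\sum_{v\in\V}\Xi(x+v)\le\frac{C}{\epsilon^2}
\qquad\text{for all }x \ .
\end{gathered}
\label{eq:block}
\end{align}
The reason is that a free step along $\gamma$ has net weight
$1/(wz_0)=1-\epsilon$, so a shared stretch has total weight of order $1/\epsilon$.
A shared guided step costs a factor of about $z$,
but the walk reaches its starting site only with probability $O(1/(z\sqrt L))$.

Combining (\ref{eq:block}) with the spreading of $x_{j+k}$ over a coset of $\V$,
we obtain
\begin{align*}
\E\bigl(\Xi(x_{j+k})\,|\,\F_j\bigr)
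\le\frac{C}{\epsilon^2}\min\bigl\{L^{-1/2},(1+k)^{-8/5}\bigr\}
\le\frac{C}{\epsilon^2}\,L^{-1/6}(1+k)^{-16/15} \ .
\end{align*}
The sum over $k\ge0$ is at most $Cz^{1/50-1/42}$, which is below $1/8$ for
$z\ge z_*$.
The definition of $\eta_n$ also gives $\chi(x_n)\le\eta_n$.
Every partial sum $\Sigma$ of $\sum_{n>j}\E(\eta_n|\F_j)$ therefore satisfies
$\Sigma\le\frac14+\frac14\Sigma+\frac18$, that is, $\Sigma\le\frac12$.
We now expand the product in (\ref{eq:product}) and repeatedly sum over the
largest index, as in Khas'minskii's lemma~\cite{khas}.
The terms with $k$ factors contribute at most $2^{-k}$ to the mean.
Hence $\E\,w^{-|\gamma\cap\gamma'|}\le2K$ for every $\Lambda$,
and (\ref{eq:path}) gives (\ref{eq:second}).

In summary, we have found the best lattice-independent condition under which the
neighboring spin correlation must leave its mean-field value.
It is the condition for order on the Bethe lattice.
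On Bravais lattices of dimension at least three, the same condition locates the
onset of spontaneous magnetization to leading order in $R$, with no physical
assumption.
This second result is asymptotic.
We have not optimized the exponent $1/100$ or the constants, and
(\ref{eq:sandwich}) gives no useful number for the simple cubic lattice.
Two dimensions are not covered, because our walk needs two transverse directions.

\clearpage
\begin{center}
{\bf Supplemental Material: Sharp Universal Bounds for the Multicritical Point of Spin Glass}
\end{center}

\noindent
This supplement recalls the standard facts used above and proves the remaining
estimates.
The notation and the equation numbers continue those of the main text.

\bigskip

\noindent
{\bf Remarks on the Gauge Transformation.}
The likelihood of $Y$ is proportional to $\exp(\beta_p\sum Y_{ij}\xi_i\xi_j)$.
The posterior law of $\xi$ is thus the Gibbs measure with couplings $Y$,
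with the revealed spins as boundary condition.
The substitution $S_i\to S_i\xi_i$ turns $Y$ into $J$ and the boundary spins into
$+1$, so $\E(\xi_A|\text{data})=\xi_A\langle S_A\rangle$.
Multiplying by $\xi_A$ and averaging gives the equality in (\ref{eq:bayes}).
The inequality is the Cauchy--Schwarz inequality applied to
$1=\E\{T\,\E(\xi_A|\text{data})\}$.
Data for a smaller $p$ can be produced by flipping each $Y_e$ independently,
so $[\langle S_A\rangle]$ increases with $p$.

Given the other data, $Y_e$ equals $y=\pm1$ with probability $(1+\theta c_ey)/2$.
The conditional mean of $\xi_i\xi_j$ then becomes
$(c_e+\theta y)/(1+\theta c_ey)$.
Squaring and averaging, we get
\begin{align*}
[\langle S_iS_j\rangle]=w+(1-w)^2\,\E\,\frac{c_e^2}{1-wc_e^2} \ ,
\end{align*}
which implies (\ref{eq:cavity}).

\bigskip

\noindent
{\bf Remarks on Optimality.}
Take lattices in which every site has $z=2/R$ neighbors and the length $\ell+1$ of
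the shortest cycle tends to infinity.
A path that joins the ends of $e=(i,j)$ without using $e$ has at least $\ell$ bonds.
Applying (\ref{eq:perc}) with $B=\{j\}$ to the lattice without $e$ gives
$\E\,c_e^2\le\{(z-1)w\}^\ell$.
By (\ref{eq:cavity}), $u\to w$ for every $w<1/(z-1)=R/(2-R)$.
The threshold in (\ref{eq:first}) therefore cannot be lowered.

For comparison, Ref.~\cite{msd} uses a source with parameter $(1+a)/2$,
where $0\le a<\theta$.
At $u=w$ its distortion equals $\{1-\theta(1-\theta+a)\}/2$.
The resulting bound on $p_c$ is the solution of
\begin{align*}
R=\sup_a\bigl\{\psi\bigl(\theta(1-\theta+a)\bigr)-\psi(a)\bigr\}
=\frac{w}{2\ln2}\bigl(1+O(\theta)\bigr) \ .
\end{align*}

\bigskip

\noindent
{\bf Derivation of Equation (\ref{eq:tree}).}
Let $a^{(k)}$ be the $k$th iterate of (\ref{eq:message}), with $a^{(0)}=\mu$.
Let $1+\Delta_k$ be the largest value of $a/a^{(k)}$ over the directed bonds.
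Then $\Delta_1\le f(\infty)/f(\mu)-1=1/\{(1-\tau)\mu\}$.
For $x\ge\mu$ and $\Delta\ge0$, concavity gives
\begin{align*}
f\bigl((1+\Delta)x\bigr)\le f(x)+\Delta\,xf'(x)
\le f(x)\Bigl\{1+\frac{\Delta}{1+(1-\tau)\mu}\Bigr\} \ .
\end{align*}
Hence $\Delta_{k+1}\le\Delta_k/\{1+(1-\tau)\mu\}$.
Our choice of $n$ ensures that $a^{(n)}\ge a/2$, whatever the coordination numbers.

For $k\le n$ we now build, from the data at $(t_0,\nu)$, an estimator
$T^{(k)}_{i\to j}$ such that $\xi_iT^{(k)}_{i\to j}$ has mean one and variance
$1/a^{(k)}_{i\to j}$.
This product will depend only on the couplings and on the pattern of observations
in the branch of depth $k$ that grows from $i$ away from $j$.
Let $T^{(0)}_{i\to j}$ be $\xi_i/\nu$ if $\xi_i$ is revealed and zero otherwise.
The variance is $1/\nu-1=1/\mu$.
An estimator of a neighboring spin $\xi_l$ with variance $1/x$ becomes an
estimator of $\xi_i$ if we multiply it by $Y_{li}/(t_0\theta)$ when that bond is
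observed, and by zero otherwise.
The new variance is $(1+1/x)/\tau-1=1/f(x)$.
We define $T^{(k+1)}_{i\to j}$ as the average of $T^{(0)}_{i\to j}$ and of the
estimators obtained in this way from $T^{(k)}_{l\to i}$,
$l\in\partial i\setminus j$, weighted by their inverse variances.
The branches are disjoint trees, so the errors are independent and the inverse
variances add.
This is the recursion (\ref{eq:message}).

There is no cycle of length at most $2n+1$, so the two branches of depth $n$ at a
bond $e=(i,j)$ are also disjoint and avoid $e$.
The estimator $T^{(n)}_{i\to j}T^{(n)}_{j\to i}$ in (\ref{eq:bayes}) gives
\begin{align*}
\E\,c_e(t_0,\nu)^2\ge
\frac{a^{(n)}_{i\to j}}{1+a^{(n)}_{i\to j}}\,\frac{a^{(n)}_{j\to i}}{1+a^{(n)}_{j\to i}}
\ge\frac14\,\frac{a_{i\to j}}{1+a_{i\to j}}\,\frac{a_{j\to i}}{1+a_{j\to i}} \ .
\end{align*}
Averaging over $e$ and using (\ref{eq:sumrule}) proves (\ref{eq:tree}).

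\bigskip

\noindent
{\bf Derivation of Equation (\ref{eq:window}).}
The height $h=h(U_L)$ is a sum of independent symmetric terms bounded by one.
Let $\sigma^2$ be its variance.
If $\sigma\le1$, Chebyshev's inequality and symmetry give $\Prob(0\le h<3)\ge4/9$,
so $s=1$ or $s=2$ works.
If $\sigma>1$, then $\E\,h^4\le\sigma^2+3\sigma^4\le4\sigma^4$.
The Paley--Zygmund inequality gives $\Prob(|h|\ge\sigma/2)\ge9/64$,
and Chebyshev's inequality gives $\Prob(|h|>4\sigma)\le4/64$.
Thus $h+1$ lies in $[1+\sigma/2,\,1+4\sigma]$ with probability at least $5/128$.
This interval is covered by four intervals $[s,2s)$ with $s\ge1$,
and one of them has probability at least $2^{-7}$.

\bigskip

\noindent
{\bf Remarks on the Free Steps.}
We need two bounds that hold for every $\Omega$ and every site $x$:
\begin{align}
\Prob(U_n\in x+\V)\le\frac{9}{z_0}\quad(n\ge1) \ , \qquad
\Prob(U_n=x)\le\frac{C}{z_0\sqrt n}\quad(n\ge2) \ .
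\label{eq:spread}
\end{align}
For the first, condition on all steps but the last.
A coset of $\V$ contains at most nine vectors whose second and third coordinates
lie in $[-1,1]$.

For the second we use the antichain argument of Erd\H{o}s~\cite{erdos}.
Order the free steps lexicographically.
This order respects addition, so the sequences of $n$ steps with sum $x$ form an
antichain in the product order on $\{1,\dots,z_0\}^n$.
Such an antichain is no larger than the largest set of points with a common
coordinate sum~\cite{btk}.
By Fourier inversion, that set has relative size at most
\begin{align*}
\int_{-1/2}^{1/2}\Bigl|\frac{\sin\pi z_0t}{z_0\sin\pi t}\Bigr|^ndt \ .
\end{align*}
The product formula for the sine bounds the ratio by $e^{-z_0^2t^2}$ for
$|t|\le1/z_0$, and elsewhere the ratio is at most $1/(2z_0|t|)$ in absolute value.
Integration gives the claim.

\bigskip

\noindent
{\bf Derivation of Equation (\ref{eq:block}).}
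Put $r=1/(wz_0)=1-\epsilon$ and $\lambda=2/\epsilon$, so that $K=2^{11}\lambda$.
Consider a block that starts at a site $x$.
Let $\Pi$ be the set of sites of $\gamma$ whose height is within $L+1$ of $h(x)$.
The block can reach no other site of $\gamma$.
Let $\Gamma$ be the set of ends $y$ of guided bonds of $\gamma$ with
$s-1\le h(y)-h(x)<2s-1$.
The guided step of the block can use a bond of $\gamma$ only if it starts in
$\Gamma$.

We apply (\ref{eq:climb}) to the walk that generated $\gamma$.
At most $CL$ of its blocks meet the range of heights that defines $\Pi$.
Those that contribute to $\Gamma$ end in a half-open range of heights of length
$s+1\le2s$, so there are at most six of them.
Therefore
\begin{align*}
|\Pi|\le CL^2 \ , \qquad |\Gamma|\le12 \ .
\end{align*}
Both sets stay the same when $x$ is shifted by an element of $\V$.

We first study an unconditioned walk $X_0=x,X_1,\dots,X_L$ of uniform free steps.
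Let $b$ be the number of distinct bonds of $\gamma$ that it uses, and define
\begin{align*}
G(x)=\E\bigl(w^{-b};\ X_t\in\gamma\text{ for some }t\bigr) \ , \qquad
Q(x,y)=\E\bigl(w^{-b};\ X_L=y\bigr) \ .
\end{align*}
Call a step fresh if it crosses a bond of $\gamma$ that this walk has not crossed
before.
Split the times $t$ with $X_t\in\gamma$ into runs,
which are maximal intervals of times joined by fresh steps.
The length of a run is its number of steps and may be zero.
The lengths add up to $b$.
Since $\gamma$ is self-avoiding, a run moves along $\gamma$ in one direction.
It is thus determined by its first time, its first site, its direction and its
length.

Given the past, a prescribed position at the next time has probability at most
$1/z_0$.
For a prescribed list of runs, each fresh step therefore contributes at most
$1/(wz_0)=r$ to the weighted probability.
Each run that starts at a positive time contributes a further factor $1/z_0$ for
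the step that enters it.
The sum of $r^\ell$ over the direction and the length $\ell$ of a run is at most
$\lambda$.
Summing also over the first time and the first site, we find that a run starting
at a positive time has total weight at most
\begin{align*}
\rho=L|\Pi|\lambda/z_0\le C\lambda L^{-4} \ .
\end{align*}
For large $z$ we have $\rho\le L^{-2}\le1/2$.
Nonempty lists of such runs then have total weight at most
$\rho+\rho^2+\dots\le2\rho$, and so
\begin{align}
G(x)\le2\lambda\quad(x\in\gamma) \ , \qquad
G(x)\le2\rho\quad(x\notin\gamma) \ .
\label{eq:G}
\end{align}

Next we bound $Q(x,y)$.
A single run that covers all times contributes at most $2r^L\chi(x)$.
In every other case, let $\ell$ be the length of the run containing time $0$,
and $\bar x$ its last site.
Let $\ell'$ be the length of the run containing time $L$, and $\bar y$ its first
site.
If $x\notin\gamma$ we set $\ell=0$ and $\bar x=x$,
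and if $y\notin\gamma$ we set $\ell'=0$ and $\bar y=y$.
Then $\ell+\ell'<L$.
When there is no further run, we keep only the requirement that the middle of the
walk leads from $\bar x$ to $\bar y$.
When there are further runs, they contribute at most $2\rho$.
The step that arrives at $\bar y$ is not fresh and does not enter one of them,
so it gives another factor $1/z_0$.
Hence
\begin{align}
Q(x,y)\le2r^L\chi(x)+\sum r^{\ell+\ell'}
\Bigl\{\Prob\bigl(U_{L-\ell-\ell'}=\bar y-\bar x\bigr)+\frac{2\rho}{z_0}\Bigr\} \ ,
\label{eq:Qsum}
\end{align}
where the sum is over the directions and lengths of the two end runs.

Since $\epsilon L$ grows at least as a positive power of $z$,
the first term of (\ref{eq:Qsum}) and the terms with $\ell+\ell'>L/2$ are together
smaller than any power of $1/z$.
For the other terms we use the second bound in (\ref{eq:spread}).
This proves the first of the estimates
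\begin{align}
Q(x,y)\le\frac{C\lambda^{1+\chi(x)}}{z_0\sqrt L} \ , \qquad
\sum_{v\in\V:\ x+v\notin\gamma}Q(x+v,y)\le\frac{C\lambda}{z_0} \ .
\label{eq:Q}
\end{align}
In the second estimate $\ell=0$ and $\bar x=x+v$.
Each step changes each coordinate by at most one,
so $Q(x+v,y)$ is nonzero for at most $(2L+1)^2$ values of $v$.
We sum (\ref{eq:Qsum}) over these values and use the first bound in
(\ref{eq:spread}).
The result is at most $\lambda\{9+2\rho(2L+1)^2\}/z_0\le C\lambda/z_0$.

We return to the actual block, and condition on the history and on its guided step
$g$.
By (\ref{eq:window}), the law of its free steps is at most $2^7$ times the
unconditioned law.
There are three cases: the block ends off $\gamma$,
or it ends on $\gamma$ by a bond not in $\gamma$,
or its guided step is a bond of $\gamma$.
Let $\Pi'$ be the union of the sets $\Pi-g$ over the possible $g$,
so that $|\Pi'|\le CL^2\le z_0$.
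As $1/w\le z_0$, the three cases show that the conditional mean of $\eta_n$ is at
most
\begin{align*}
\Phi(x)=2^7K^{-\chi(x)}\Bigl\{G(x)+K\sum_{y\in\Pi'}Q(x,y)
+Kz_0\sum_{y\in\Gamma}Q(x,y)\Bigr\} \ .
\end{align*}

For $x\in\gamma$, (\ref{eq:G}) and (\ref{eq:Q}) give
$\Phi(x)\le\frac18+C\lambda^2L^{-1/2}$, which is at most $\frac14$ for large $z$.
We set $\Xi=(1-\chi)\Phi$, and the first line of (\ref{eq:block}) follows.
The same estimates give $\Xi(x)\le C\rho+C\lambda^2L^{-1/2}\le C\lambda^2L^{-1/2}$.
Finally, $G(x+v)$ is nonzero for at most $|\Pi|(2L+1)^2\le CL^4$ values of $v$.
With the second estimate in (\ref{eq:Q}), we conclude that
\begin{align*}
\sum_{v\in\V}\Xi(x+v)\le CL^4\rho+CK\lambda\le C\lambda^2 \ .
\end{align*}
Since $\lambda=2/\epsilon$, this completes the proof of (\ref{eq:block}).

\end{document}
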